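# Sinai segregation in steady states of open many-body localized chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of up to 32 sites indicate that pairwise dissipation leaves signatures of many-body localization in the steady state of a disordered chain, including an imbalance exponent near 0.8. We analyze this model rigorously at strong disorder. Resonant bonds sustain density jumps, which add up to a random-walk (Sinai) potential. In the thermodynamic limit, the density of domain walls stays strictly below its infinite-temperature value for every interaction and dephasing rate. For weak interaction or strong dephasing it becomes arbitrarily small, as does the entropy per site. For vanishingly weak interaction and a growing range of sizes, we also obtain the density profile and the limiting distribution of the imbalance. Its exponent is exactly 3/4.

---

Many-body localization (MBL) lets an isolated disordered system avoid thermalization [1]. Local dephasing removes this protection and leads to the maximally mixed state [2]. Vakulchyk, Yusipov, Ivanchenko, Flach and Denisov [3] found numerically that the pairwise dissipators of Ref. [4] act differently. At strong disorder their steady-state imbalance narrows roughly as $N^{-0.8}$, which they attributed to short-range anticorrelations. They also conjectured that the signatures survive weak dephasing. Other studies of bond dissipation in MBL chains rely on small-system numerics [5], and Ref. [6] proposes local temperature fluctuations as a diagnostic for weakly driven systems.

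A separate literature concerns random forces [7], which segregate classical exclusion processes [8]. Random forces have been built into Lindblad equations through disordered jump rates, for one particle [9] and for a solvable many-body link model [10]. For classical active particles, a bounded random potential is known to generate them [11].

Does any signature survive in an infinite chain when the dissipation is uniform? We prove that one does, and that it is caused by an emergent random force. The same force fixes the imbalance exponent.

*Model.* An open chain of even length $N$ holds $N/2$ fermions, with

$$H=\sum_l\big[-J(c_l^\dagger c_{l+1}+{\rm h.c.})+Un_ln_{l+1}+h_ln_l\big],$$

$$\mathcal L=-i[H,\cdot]+\gamma\sum_l\mathcal D\big[(c_l^\dagger+c_{l+1}^\dagger)(c_l-c_{l+1})\big]+\Gamma\sum_l\mathcal D[n_l].\tag{1}$$

Here $\mathcal D[A]\varrho=A\varrho A^\dagger-\frac12\{A^\dagger A,\varrho\}$, and $J\ne0$, $\gamma>0$, $\Gamma\ge0$. The $h_l$ are independent and uniform on $[-h,h]$. The data of Ref. [3] have $J=U=1$, $\gamma=0.1$, $\Gamma=0$. Brackets denote expectation in any steady state $\varrho_\infty$, and $\mathbb E$ is the disorder average.

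Bond $l$ joins sites $l$ and $l+1$. Put $\Delta_l=h_l-h_{l+1}$, $\Gamma_x=6\gamma+\Gamma$, $\Gamma_y=4\gamma+\Gamma$ and $\Omega^2=\Gamma_x(\Gamma_y+2J^2/\gamma)$. Define

$$m_l=-\frac{4J\Delta_l}{\Delta_l^2+\Omega^2},\qquad f_l=\ln\frac{1+m_l}{1-m_l},\qquad V_l=\sum_{k<l}f_k,\qquad \xi=\frac1{\mathbb Ef_l^2}.\tag{2}$$

Then $|m_l|\le1/\sqrt3$, and $\xi\simeq2h/\!\int f^2d\Delta\asymp h(1+\Gamma)$ for large $h$. The $f_l$ are bounded, centered and 1-dependent, with $\mathbb E|f_lf_{l+1}|=O(h^{-2}\ln^2h)$. Thus $V$ obeys the invariance principle on scales much larger than $\xi$.

*Domain-wall density.* Our thermodynamic quantifier is

$$w=\frac1N\sum_l\langle(n_l-n_{l+1})^2\rangle,\qquad w_*=\limsup_{h\to\infty}\,\limsup_{N\to\infty}\mathbb Ew .$$

The maximally mixed state has $w=1/2$.

**Theorem 1.** (a) For all $J\neq0$, $\gamma>0$, $U$ and $\Gamma\ge0$, we have $w_*<1/2$.

(b) For fixed $J,\gamma$ and bounded $U$, $w_*\to0$ as $u=|U|/(1+\Gamma)\to0$. In particular, $w_*=0$ at $U=0$.

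Part (a) includes the couplings of Ref. [3] and shows that a signature survives any amount of dephasing. Part (b) includes $J=U=1$, $\gamma=0.1$ with large $\Gamma$.

A configuration is determined by its first site and its domain walls. The entropy of $\varrho_\infty$ is therefore at most $1+NH_2(w)$ bits, where $H_2$ is the binary entropy. So the entropy per site also tends to zero in (b).

The order of limits matters. At fixed $N$, coherences vanish as $h\to\infty$, and Eq. (5) below leaves the maximally mixed state.

*Imbalance.* Let $\mathcal I=\frac2N\sum_l(-1)^{l+1}\langle n_l\rangle$. Put $\varphi(t)=1/(1+e^t)$ and $r_l=\varphi(V_l-\lambda)$, with $\lambda$ fixed by $\sum_lr_l=N/2$.

**Theorem 2.** Fix $J,\gamma,\Gamma$ and $c_0>0$. Let $h\to\infty$ with $|U|\le h^{-c_0}$, $N/h\to\infty$ and $N=o(h\ln^2h)$. Then

$$\max_l|\langle n_l\rangle-r_l|\to0\quad\text{in probability},\tag{3}$$

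$$\xi^{1/4}N^{3/4}\,\mathcal I\ \Rightarrow\ \sqrt{\kappa\mathsf L}\;\mathsf G,\qquad \kappa=\frac{\int(f/m-2)\,d\Delta}{\int f^2\,d\Delta}.\tag{4}$$

Here $\mathsf L$ is the occupation density of standard Brownian motion on $[0,1]$ at the median of its occupation measure, and $\mathsf G$ is an independent standard Gaussian.

Informally, only about $\sqrt{N/\xi}$ resonances lie near the Fermi level. Each adds a term of order one and random sign to $N\mathcal I$.

We now prove both theorems. Constants $C,c>0$ may change from line to line. Through the proof of Theorem 1(b), they depend only on $J$, $\gamma$ and a bound on $|U|$. We take $h$ large and set $\delta=10^{-4}$.

*Local currents.* After a Jordan–Wigner transformation, all operators below are local. Put $z_l=n_l-n_{l+1}$, $p_l=z_l^2$, $b_l=c_l^\dagger c_{l+1}=(\sigma_l^x+i\sigma_l^y)/2$ and $j_l=-J\sigma^y_l/\gamma$.

For $F$ diagonal in the Fock basis, let $\nabla_lF$ be its value with $10$ on bond $l$ minus its value with $01$. Let $[F]=\sum_l\|\nabla_lF\|$. The jump operator in (1) equals $z_l-i\sigma_l^y$, so

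$$\mathcal L^\dagger F=-\gamma\sum_l(\nabla_lF)(z_l-j_l).\tag{5}$$

In particular, the heights $Q_l=\sum_{k\le l}n_k$ obey $\mathcal L^\dagger Q_l=\gamma(\nabla^2Q_l+j_l)$, where $\nabla^2$ is the lattice Laplacian. For a smooth $F(Q)$, we may replace $\nabla_lF$ in (5) by $\partial_lF$, at a cost $C\sum_l\sup|\partial_l^2F|$.

A diagonal $W$ is within $\|\nabla_lW\|$ of an operator commuting with $b_l$ and $b_l^\dagger$. Hence $\|\mathcal L^\dagger(OW)-(\mathcal L^\dagger O)W\|\le C\|O\|[W]$, and likewise for $WO$.

Let $\omega$ be a state with $\|\mathcal L\omega\|_1\le\alpha$. We call it *slow* if $\alpha\le h^{-1/4}$. Put $\mu_l=(1+\Gamma+|\Delta_l|)^{-1}$. For diagonal $W\ge0$,

$$|\omega(b_lW)|+|\omega(b_l^\dagger W)|\le C\mu_l\big(\omega(W)+[W]+\alpha\|W\|\big).\tag{6}$$

Indeed, $\mathcal L^\dagger b_l-(i\Delta_l-\Gamma)b_l$ is a bounded number-conserving operator on four sites. It commutes with the symmetrization of $W$ over those sites, which is within $C[W]$ of $W$.

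The next estimate holds however strong the resonance at bond $k$ is.

**Lemma 1.** Let $\phi$ be symmetric about bond $k$ and supported within distance $CL$ of it. Suppose $\sum\phi_x=0$, $\|\phi\|_1\le2$, and $\phi$ has total variation at most $C/R$, with $R\le L\le h$. Let $T\ge L^2$, and let the chain ends be farther than $h^c\sqrt T$ from $k$. Then

$$\omega\big[(|\phi\cdot n|-d_k)_+^2\big]\le C(R^{-1}+\alpha T),\qquad d_k=C\Big(\frac L{\sqrt T}+\sum_{l\ne k}\mu_le^{-|l-k|/2\sqrt T}\Big).$$

*Proof.* We may assume $d_k\le2$. Evolve $\phi$ by $\partial_t\phi=\nabla^2\phi$ on $\mathbb Z$, and write $\phi_l'=\phi_l-\phi_{l+1}$. Terms from the chain ends are smaller than any power of $h$.

Symmetry gives $\phi'_k=0$. Heat-kernel bounds give $\|\phi(T)\|_1\le CL/\sqrt T$ and $\int_0^T|\phi_l'|dt\le Ce^{-|l-k|/2\sqrt T}$. Set

$$d(t)=\|\phi(T)\|_1+C\int_t^T\sum_l\mu_l|\phi'_l|,\qquad F_t=(\pm\phi(t)\cdot n-d(t))_+^2 .$$

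By (5) and (6), the term containing $\dot d$ absorbs the leading contribution of the $j_l$. This leaves

$$-\frac d{dt}\omega(F_t)\le C\Big(\|\phi'\|_2^2+\alpha+R^{-1}\sum_l\mu_l|\phi_l'|\Big).$$

Integrate, using $F_T=0$ and $\int\|\phi'\|_2^2dt\le\frac12\|\phi(0)\|_2^2\le C/R$. ∎

*Density jump across a bond.* For $s\in[0,1]$ let

$$G_k(s)=\frac{1-\sqrt{1-4m_k^2s(1-s)}}{m_k},$$

and let $G_k=0$ elsewhere. The densities $s\pm G_k(s)/2$ have log-odds differing by $f_k$, and $|G_k'|\le2|m_k|<2$.

Call bond $k$ *isolated* if $|\Delta_l|$ and $|\Delta_l\pm\Delta_k|$ exceed $h^{1/2}$ for $0<|l-k|\le h^{1/4}$. Given $\Delta_k$, this fails with probability $O(h^{-1/4})$. Let $\bar n_R$ be the mean occupation of the $2R$ sites centered on the bond, and let $R_1=h^{1/20}$.

**Lemma 2.** Let $k$ be isolated and farther than $h^{1/2}$ from the ends. Let $\omega$ be slow, with $\omega(|\bar n_{R_1}-s|)\le\vartheta$ for some $s\in[0,1]$ and $\vartheta\ge h^{-\delta}$. Then, with $a=1/216$,

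$$|\omega(j_k)-G_k(s)|\le C\mu_k\big[\min(|U|^a,\mu_k^{1+a})+\vartheta^a\big].\tag{7}$$

*Proof.* Set $k=0$ and $\mu=\mu_0$, and call sites $0,1$ the pair. By (6) we may assume $\vartheta\le1$. Lemma 1 with $L=R_1$ and $T=h^{1/5}$ gives

$$\omega(|\bar n_R-s|)\le C(R^{-1/2}+\vartheta)\qquad(R\le R_1).\tag{8}$$

*Step 1: reduced dynamics.* Let $O$ be a polynomial in $b_0$, $b_0^\dagger$ and the occupations of a box of $B\ll h^{1/4}$ sites around the pair. Consider a term of $\mathcal L^\dagger O$ that moves a particle across a bond $l\ne0$. It is an eigenoperator of the random potential and the dephasing, with frequency at least $h^{1/2}$. The rest of the generator has norm $CB$ on it, so its expectation is $O(Bh^{-1/2}\|O\|)$. The interaction contributes $O(|U|\|O\|)$.

Dropping these terms leaves a generator $\mathcal L_0$ with a simple description. The pair evolves under the two-site version of (1). Every other bond *rings* at rate $\gamma$, whereupon its two sites are measured and exchanged. To see this, note that the retained dissipator is $\mathcal D[z_l]+\mathcal D[b_l]+\mathcal D[b_l^\dagger]$. It generates exchanges on diagonal observables and damps the coherence of an adjacent pair at unit rate. Thus

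$$|\omega(\mathcal L_0^\dagger O)|\le CB^2\varepsilon\|O\|\tag{9}$$

with $\varepsilon=|U|+\vartheta$. By (5) and (6), the same bound holds for diagonal $O$ with $\varepsilon=\mu+\vartheta$ if $\mathcal L_0$ is replaced by plain symmetric exclusion.

*Step 2: exact states.* Direct calculation gives

$$\mathcal L_0^\dagger\sigma_0^x=4\gamma p_0-\Gamma_x\sigma_0^x-\Delta_0\sigma_0^y,\qquad \mathcal L_0^\dagger\sigma_0^y=2Jz_0-\Gamma_y\sigma_0^y+\Delta_0\sigma_0^x.\tag{10}$$

The interaction adds $U(n_{-1}-n_2)$ to $\Delta_0$. By (5), $\omega(z_l-j_l)$ changes by $O(\alpha)$ per bond. Averaging over $h^{1/8}$ bonds and using (6) gives $\omega(z_0-j_0)=O(h^{-1/8})$. Solving these three linear relations yields

$$\omega(j_0)=m_0\omega(p_0)+O\big(\mu h^{-1/8}+\mu|U|\,|\omega(b_0(n_{-1}-n_2))|\big).\tag{11}$$

Let $\nu_s$ have independent occupations, with density $s+G_0(s)/2$ on sites $\le0$ and $s-G_0(s)/2$ on sites $\ge1$. Give the pair the coherence that makes both expectations in (10) vanish. Since $\nu_s(z_0)=m_0\nu_s(p_0)$, we also have $\nu_s(z_0-j_0)=0$.

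Rings of bonds $\pm1$ only erase this coherence, and all other rings preserve $\nu_s$. Hence $\mathcal L_0\nu_s=0$. The pair factor is positive, because it is the unique normalized fixed point of the two-site dynamics with both sites reset to the given densities at rate $\gamma$. For plain exclusion, let $\nu_s$ be the Bernoulli measure.

*Step 3: coupling.* We claim that, for either version of (9) and $R=\varepsilon^{-1/27}$,

$$|\omega(O)-\nu_s(O)|\le CR^{-1/4}\tag{12}$$

whenever $O$ is a product of at most three occupations within distance $R$ of the pair. We may assume that $R$ is large.

Run the reduced dynamics in a box of $R^9$ sites for times $t\le T=R^8$. Influence from the boundary of the box is exponentially unlikely. By (9), $\omega$-expectations of bounded diagonal observables within distance $R$ change by $O(1/R)$.

This dynamics is a classical process. After each ring of bond $\pm1$, the pair is in a Fock state. If the next such ring comes a time $t$ later, $10$ and $01$ each turn into the other with probability $\gamma t+O(t^2)$, uniformly in $\Delta_0$ and $\Gamma$.

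Following Liggett [12], couple two copies. They share all clocks, except on a bond other than $0,\pm1$ that carries $10$ in one copy and $01$ in the other. They share the outcome on the pair when their pair states agree, and draw it independently otherwise. Discrepancies are never created. Away from the pair they perform simple random walks, independent until adjacent, and opposite discrepancies annihilate.

Suppose opposite discrepancies lie within distance $R$. Then, with probability at least $c/R$, some annihilation occurs within distance $CR$ and time $CR^2$:

- With probability at least $c$, one of the two reaches the pair while both stay within $CR$.
- With probability at least $c$, a bounded number of further rings causes an annihilation or puts a discrepancy of this sign just outside the pair, on the side of the other one.
- With probability at least $c/R$, it then travels a distance $CR$ without returning while the other stays within that distance, so they meet and annihilate.

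The expected number of discrepancies entering this region by time $2T$ is $O(R+\sqrt T)$. So the time-averaged probability of finding opposite discrepancies within distance $R$ is at most $CR^3(R+\sqrt T)/T\le C/R$.

Start the copies from $\omega$ and $\nu_{s'}$, where $s'=s+R^{-1/4}$. By (8), the second has more particles in the window, except with probability $CR^{-1/4}$. In the absence of opposite discrepancies it then dominates the first site by site. This gives the upper bound in (12), which is trivial if $s'>1$. The lower bound is symmetric.

Equations (11) and (12) with $\varepsilon=|U|+\vartheta$ prove (7) with $|U|^a$.

*Step 4: weak resonances.* Now take $\varepsilon=\mu+\vartheta$. For $y\ne0,1$ within distance $R$, put $Y=n_y-s$. Then $\mathcal L^\dagger(b_0Y)$ equals $(i\Delta_0-\Gamma)b_0Y+(2\gamma p_0+iJz_0)Y$, plus terms whose expectations are $O(\mu+h^{-1/2})$ by (6) and Step 1. Under the Bernoulli measure, $p_0Y$ and $z_0Y$ have mean zero. Hence (12) gives

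$$|\omega(b_0(n_y-s))|\le C\mu R^{-1/4}.\tag{13}$$

Let $\phi$ solve the heat equation starting from $\frac12(\mathbf 1_i+\mathbf 1_{i+1})$, with $|i|\le h^\delta$. Put $X_t=\phi(t)\cdot(n-s)$, so that $X_0^2=(1-2s)X_0+s(1-s)-p_i/4$. Apply (5) to $X_t$ and $X_t^2$, and integrate up to $T=h^{1/15}$.

The profile $\phi(T)$ is within $Ch^\delta/\sqrt T$ in $\ell^1$ of a mixture of centered block averages. So (8) gives $\omega(|X_T|)\le C\vartheta$. The terms with $j_l$, $l\neq0$, are negligible by (6). The result is

$$\begin{aligned}\tfrac14\omega(p_i)+\sum_l\Theta_{l-i}\,\omega(p_l)={}&s(1-s)+(1-2s)\,\omega(j_0)\int_0^T\!\phi_0'(1-\phi_0-\phi_1)\,dt\\&-2\int_0^T\!\phi_0'\sum_{y\ne0,1}\phi_y\,\omega(j_0(n_y-s))\,dt+O(\vartheta),\end{aligned}\tag{14}$$

where $\Theta_{l-i}=\int_0^\infty(\phi_l')^2dt$.

Both integral terms are $O(\mu)$, and the first is odd in $i$. For $|i|\le R^{1/4}$ the second is $O(\mu R^{-1/4})$. This follows from (13) for $t\le R$, and from $|\phi_0'|\le C(1+|i|)t^{-3/2}$ for $t>R$.

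The kernel $\Theta$ is even, sums to $1/4$, and satisfies $0<\Theta_l\le C/l^2$ for $l\ne0$. The left side of (14) is therefore a convolution with symbol $\sum_l\Theta_l(1+\cos l\theta)>0$. By the weighted Wiener lemma [13], its even inverse kernel is summable with weight $(1+|i|)^{1/2}$. Inverting cancels the odd term and gives

$$\omega(p_0)=2s(1-s)+O(\mu R^{-1/8}+\vartheta^{1/2}).$$

Insert this and (13) in (11). Since $G_0(s)=2m_0s(1-s)+O(\mu^3)$, we obtain (7) with $\mu^{1+a}$. ∎

*Comparison principle.* We next show that a smoothed height obeys a maximum principle, although the quantum dynamics need not preserve any order.

Let $I$ be an interval of at most $h^{1+\delta}$ bonds, at least $h^{1-\delta}$ from the ends. Put $\ell=h^{1-15\delta}$ and $L=h^{1-3\delta}$. Assume that $\sum\mu_l\le h^{2\delta}$ within distance $3L$ of $I$, which holds with probability tending to one.

Define $d_k$ by Lemma 1 with $\sqrt T=h^{1-2\delta}$. Let $e_k$ be a large constant times the right side of (7), with $\vartheta=d_k$ for isolated $k$ and $\vartheta=1$ otherwise.

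Let $\eta_r$ be a smooth even probability kernel scaled to $[-r,r]$, and put $\bar\eta=\eta_\ell*\eta_\ell$. Write $Dq_x=(q_{x+1}-q_{x-1})/2$. Measure the heights in $\varrho_\infty$, and define near $I$

$$X=\eta_\ell*Q+\zeta,\qquad S=D(\eta_L*X),$$

where the $\zeta_x$ are independent centered Gaussians of variance $h^2$. The symbols $\mathrm P$ and $\mathrm E$ refer to this randomness, at fixed disorder.

The noise makes functions of $X$ slowly varying. If $W=\mathrm E[F(X)|Q]$ with $|F|\le1$, then $|\partial_lW|\le\|\eta_\ell\|_2/h$, and hence

$$\sum_l\sup|\partial_lW|\le h^{-0.45}.\tag{15}$$

Define $\hat j_k(X)$ by $\mathrm E[F\hat j_k]=\mathrm{Re}\langle j_kW\rangle$ for all such $F$. By (6), $\mathrm E(|\hat j_k|-C\mu_k)_+\le C\mu_kh^{-0.45}$. Moreover,

$$\mathrm E\big(|\hat j_k-G_k(S_k)|-e_k\big)_+\le C\mu_kh^{-1/200}.\tag{16}$$

Only isolated $k$ require an argument. Split the event $|\hat j_k-G_k(S_k)|>e_k$ by the sign of the difference and by the point $s$ nearest to $S_k$ in a grid of mesh $h^{-\delta}$ on $[0,1]$.

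Suppose one piece $\mathcal A$ has probability at least $h^{-1/100}$. Put $W=\mathrm P(\mathcal A|Q)+h^{-1/10}$ and $\omega\propto W^{1/2}\varrho_\infty W^{1/2}$. This state is slow, since $[W^{1/2}]\le h^{-0.4}$. By Lemma 1 applied to $\varrho_\infty$, it meets the hypothesis of Lemma 2 with $\vartheta=Cd_k$. But $\omega(j_k)=\mathrm E[\hat j_k|\mathcal A]+O(\mu_kh^{-0.09})$, which contradicts (7). The whole event thus has probability $O(h^{\delta-1/100})$, and (16) follows.

Smoothing rounds off the kinks of the height at resonances. We restore them by setting

$$q=\eta_\ell*X+g*G(S),\qquad g=\tfrac12(\bar\eta*|\cdot|-|\cdot|),$$

where $G(S)_k=G_k(S_k)$. The kernel $g$ is even, is supported in $[-2\ell,2\ell]$, and satisfies $|g|\le C\ell$, $|Dg|\le1$ and $\nabla^2g=\bar\eta-\mathbf 1_0$.

Define the drift $\dot q_x=\sum_l(\partial q_x/\partial Q_l)(\nabla^2Q_l+\hat j_l)$. Then

$$\dot q_x=\nabla^2q_x+G_x(S_x)+\big[\bar\eta*(\hat j-G(S))\big]_x+\text{remainder}.\tag{17}$$

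The remainder consists of $-\nabla^2\eta_\ell*\zeta$ and the drift of $g*G(S)$. Their suprema have means at most $h^{-1.4}$ and $C\ell h^{4\delta}/L^2=Ch^{-1-5\delta}$.

Outside an exceptional event of probability $h^{-1/2}$, every $x\in I$ satisfies $|q_x-Q_x|\le h^{1-\delta}$ and $|Dq_x-S_x|\le Cd_x$. The first bound follows from Gaussian tails. For the second, $Dg(0)=0$ controls the term $g*G(S)$, and what remains apart from noise is a difference of symmetric averages. Apply Lemma 1 and Chebyshev's inequality to it at the bonds with $\mu_x\ge h^{-\delta}$ and on a grid of mesh $\ell h^{-\delta}$. These are $O(h^{17\delta})$ points, each failing with probability $O(h^{2\delta}/\ell)$. The other bonds follow because the averages are $C/\ell$-Lipschitz.

Put

$$\mathcal N_x(q)=\nabla^2q_x+G_x(Dq_x),\qquad E_x=(\bar\eta*e)_x+C\mu_xd_x+h^{-1-\delta}.$$

Off the exceptional event, (16) and (17) give, simultaneously for all $x\in I$,

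$$|\dot q_x-\mathcal N_x(q)|\le E_x-h^{-1-\delta}+\mathcal R,\qquad \mathcal R\ge0,\quad\mathrm E\mathcal R\le Ch^{-1-3\delta}.\tag{18}$$

The errors $E_x$ depend only on the disorder. We have $\mathbb E[d_k|\Delta_k]\le Ch^{-\delta}$ and $\min(|U|^a,\mu^{1+a})\le|U|^{a^2/4}\mu^{1+a/2}$. The density of $\Delta_k$ is at most $1/2h$, so at fixed $\Gamma$

$$\xi\,\mathbb EE_x\le Cu^{a^2/4}+O(h^{-c}).\tag{19}$$

**Lemma 3.** Let $\beta^\pm$ solve $\mathcal N_x(\beta^\pm)=v\mp E_x$ on $I$, with $v$ constant. Let $\Phi\ge0$ be a continuous function whose value is always either zero or

$$(q-\beta^+)_x-(q-\beta^-)_y-\text{const}$$

for some $x,y\in I$. Suppose that, whenever $\Phi(q)>0$ and $q$ is within $h^{1-\delta}$ of a height function, we can choose $x$ to be an interior local maximum of $q-\beta^+$ and $y$ an interior local minimum of $q-\beta^-$. Then $\mathrm P(\Phi(q)>0)\le h^{-\delta}$. If $v=0$, either the $x$ term or the $y$ term may be absent.

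*Proof.* Apply (5) to $\mathrm E[\Phi(q)|Q]$. As a function of $X$, $\Phi(q)$ is Lipschitz, and almost everywhere its gradient is that of the expression it equals. Since $|\partial q_x/\partial Q_l|\le C/\ell$, Eq. (15) bounds the summed second derivatives. Stationarity gives

$$\big|\mathrm E[\mathbf 1_{\Phi>0}(\dot q_x-\dot q_y)]\big|\le h^{-1.4}.$$

The exceptional event contributes at most $h^{-1.4}$, because $|\dot q_x|\le C\ell^{-1}(1+\sum|\hat j_l|)$.

Since $|G'|<2$, $\mathcal N_x$ increases with $q_{x\pm1}$, and it is unchanged by adding constants. So $\mathcal N_x(q)\le v-E_x$ and $\mathcal N_y(q)\ge v+E_y$. Off the exceptional event, (18) then gives $\dot q_x-\dot q_y\le-2h^{-1-\delta}+2\mathcal R$. The claim follows. ∎

*Segregation.* We now prove Theorem 1. The slopes $\beta_x-\beta_{x-1}$ of a solution of $\mathcal N_x(\beta)=t_x$ obey a recursion: add $t_x/2$, lower the log-odds by $f_x$ if the value is in $(0,1)$, and add $t_x/2$ again.

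Fix a level $\lambda$. Let $\Psi_x$ raise the log-odds by $\lambda-V_x$ on $(0,1)$ and be the identity elsewhere. Write the slope as $\Psi_x(\rho_x)$. Then $\rho$ changes only through the additions. If $|V-\lambda|\le A'$ on $I$, each moves it by $t_x/2$ times a factor in $[e^{-A'},e^{A'}]$.

For constant $t_x=v$, the orbit $\rho$ is monotone, and an addition has derivative $\Psi_x'(\rho_{\rm old})/\Psi'_x(\rho_{\rm new})$. The function $\ln\Psi_x'$ is bounded and Lipschitz on $(0,1)$ and vanishes outside. So products of these derivatives are bounded above and below in terms of $A'$. Solutions $\beta$ and $\beta^\pm$ with right sides $v$ and $v\mp E_x$, and the same initial data, therefore satisfy

$$|\beta^\pm-\beta|\le C(A')\,|I|\sum_IE_x .\tag{20}$$

For $v=0$ we may take $C(A')=e^{2A'}$.

Fix a small $\theta>0$ and put $A=\ln(8/\theta)$. Call a block of $\Lambda\asymp h$ sites *mixed* if its measured density lies in $[\theta,1-\theta]$. Take two blocks in $I$, with $V\le\lambda-A$ on the left one and $V\ge\lambda+A$ on the right one. Suppose that, for some $v>0$:

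1. $\rho\in[1/3,2/3]$ on both blocks;
2. $\beta$ has slope at most $-1$ on the first $\Lambda$ sites of $I$, and at least $2$ on the last $\Lambda$;
3. $|\beta^\pm-\beta|\le\theta\Lambda/20$.

We claim that both blocks are mixed with probability at most $2h^{-\delta}$. We use the depth of the deepest valley of $q-\beta$, a quantitative analogue of Sturm's zero-number principle [14]:

$$\Phi(q)=\Big(\max_{x\le y\le x'}\big[\min\{(q-\beta^+)_x,(q-\beta^+)_{x'}\}-(q-\beta^-)_y\big]-\frac{\theta\Lambda}4\Big)_+ .$$

If $\Phi>0$, take an optimal $y$, and let $x$ and $x'$ maximize $q-\beta^+$ on its two sides. By condition 3, $Q-\beta$ is strictly lower at $y$ than at $x$ and $x'$. By condition 2, $Q-\beta$ rises by at least one per site along the first end segment and falls likewise along the last. So $y$ lies between these segments, and $x,x'$ are interior. Lemma 3 applies.

By condition 1, the slope of $\beta$ is at least $1-\theta/4$ on the left block and at most $\theta/4$ on the right one. If both are mixed, $Q-\beta$ falls and later rises by at least $3\theta\Lambda/4$, so $\Phi>0$ off the exceptional event. This proves the claim. If the left block has the higher potential, exchange particles and holes and take $v<0$.

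*Part (b).* Take $M=\lceil1/\theta\rceil$ blocks of length $\Lambda=\lfloor\xi\rfloor$, spaced by a large multiple of $\xi$. By the invariance principle, with probability near one any two are separated in potential by $2A$, and $V$ has bounded oscillation over their span.

For each two blocks, choose $\lambda$ between their potentials and start from $\rho=1/2$ on the left block. A small fixed value of $|v|\xi$ ensures condition 1.

For $v>0$, $\rho\ge1/2$ and $V_x\le\lambda$, we have $\Psi_x'(\rho)\le1$. Each such site to the right thus raises $\rho$ by at least $v/2$. Going left, each site with $V_x\ge\lambda$ lowers it by as much. If $|I|/\xi$ is a large constant, the invariance principle supplies $3/v$ such sites on each side with probability near one. This gives condition 2, and $v<0$ is symmetric.

These choices, and a bound $A'$ valid with probability near one, do not depend on $U$ or $\Gamma$. By (19) and (20), condition 3 holds with probability near one when $u$ is small. Then at most one block is mixed, and each other block has at most $2\theta\Lambda+1$ domain walls. Averaging over translations of $I$ gives $w_*\le C\theta$.

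*Part (a).* For general $U$ we use a rare environment. Take $\theta=1/10$ and ten blocks of length $\Lambda=\lfloor\tau h\rfloor$, separated by gaps of the same length. In each gap, prescribe $\lceil CA\Delta_*\rceil$ nonadjacent bonds with $\Delta\in[\Delta_*,2\Delta_*]$, where $\Delta_*\gg1+\Gamma$.

These bonds have forces of one sign and of order $1/\Delta_*$. They separate successive blocks in potential by at least $2A+2$ and at most $CA$. They contribute $O(1/\Delta_*)+o(1)$ to $\sum E_x$.

Suppose the other bonds of $I$ change $V$ by at most one. Then $A'$ is an absolute constant, and conditions 1 and 2 hold for fixed $|v|\Lambda$ and $|I|/\Lambda$, independent of $\Delta_*$ and $\tau$. Choose $\Delta_*$ large and then $\tau$ small. With conditional probability at least $1/2$, the other bonds do change $V$ by at most one, contribute at most $\sqrt\tau$ to $\sum E_x$, and avoid $[\Delta_*,2\Delta_*]$. Condition 3 then holds too.

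If $n$ bonds are prescribed, there are of order $h^n$ placements. They give disjoint events, each of probability of order $h^{-n}$. So, with probability bounded below uniformly in $h$, the blocks have mean domain-wall density at most $0.3+o(1)$.

It remains to bound the other environments. Near a typical bond, (5) and (6) show that every local limit as $h\to\infty$ is invariant for symmetric exclusion. Such measures are mixtures of Bernoulli measures [12], so $\mathbb E(\langle p_l\rangle-\frac12)_+\to0$ uniformly in the bulk. Averaging over translations gives $w_*<1/2$. ∎

*Density profile and limit law.* To prove Theorem 2, put $K=N/\xi$. Bounds in this section hold with disorder probability tending to one.

Since $K=o(\ln^2h)$, both $e^{\max|V|}$ and $\sum\mu_l$ are $h^{o(1)}$. Let $I$ be the chain without its end segments of length $h^{1-\delta}$. The height $\beta_x=\sum_{l\le x}r_l$ solves $\mathcal N(\beta)=0$. By (19) and (20), $|\beta^\pm-\beta|\le h^{1-5\chi}$ for some $0<\chi<\delta/4$.

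Apply Lemma 3 to $(\max(q-\beta^+)-h^{1-4\chi})_+$ and to $(\max(\beta^--q)-h^{1-4\chi})_+$. When these are positive the maximizers are interior, because $Q=\beta$ at both chain ends. We obtain

$$\mathrm P\big(\max|Q-\beta|>2h^{1-4\chi}\big)\le3h^{-\delta}.$$

Now use Lemma 1 with $L=h^{1-3\chi}$ and $\sqrt T=h^{1-2\chi}$. For $k$ farther than $h^{1-\chi}$ from the ends, it gives $\langle|\bar n_{R_1}-s_k|\rangle\le Cd_k$. Here $s_k=(r_k+r_{k+1})/2$ and $\mathbb E[d_k|\Delta_k]\le Ch^{-\chi}$.

Stationarity of $Q_k$ gives $\langle z_k\rangle=\langle j_k\rangle$. Use Lemma 2 at the isolated bonds among these, and (6) at all others. Then

$$\sum_k\big|\langle z_k\rangle-(r_k-r_{k+1})\big|\le h^{-c}.$$

Together with half filling, this proves (3). It also gives

$$N\mathcal I=\sum_l(-1)^{l+1}\big[\varphi(V_l-\lambda)-\varphi(V_{l+1}-\lambda)\big]+O(1).\tag{21}$$

Set $f_l$ to zero whenever $|\Delta_l|>h^{1/4}$. The discarded forces have variance $O(h^{-5/4})$ and are independent within each parity class. Their plain and alternating partial sums are thus at most $h^{-1/8+o(1)}$. The derivative of the filling in $\lambda$ is at least $h^{-o(1)}$, so $\lambda$ moves by at most $h^{-c}$. Summation by parts then shows that (21) changes by $o(1)$.

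Two adjacent bonds both survive with probability $O(h^{-3/2})$. By Poisson approximation [15], we may treat the truncated forces as independent, with total-variation error $O(Nh^{-3/2})$.

Condition on the unordered pairs $\{f_{2i-1},f_{2i}\}$, each of which has at most one nonzero entry. This fixes $V$ on odd sites, and so fixes $\lambda$ up to $h^{-c}$. The signs in (21) are now independent and fair. The summands are bounded, and their conditional variance is

$$Z(\lambda)=\sum_l\big[\varphi(V_l-\lambda)-\varphi(V_{l+1}-\lambda)\big]^2 .$$

It remains to prove that $Z(\lambda)/\sqrt K\Rightarrow\kappa\mathsf L$.

We first show that $y\mapsto Z(\sqrt Ky)/\sqrt K$ is tight. Solve

$$\mathbb E[\psi(t+f)-\psi(t)]=\mathbb E\big[(\varphi(t+f)-\varphi(t))^2\big]$$

by Fourier transformation. Since $\xi\,\mathbb E(1-\cos kf)\ge c\min(k^2,1)$, the function $\psi''$ is Schwartz, uniformly in $h$. For fixed $\lambda$, the quantity $\mathcal M(\lambda)=Z(\lambda)-\psi(V_N-\lambda)+\psi(-\lambda)$ is a sum of martingale differences. Their $\lambda$-derivatives are bounded by $C|f_l|/(1+(V_l-\lambda)^2)$.

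Taylor expansion, along the walk, of a Lipschitz convex function with second derivative $1/(1+t^2)$ shows that $\sum_lf_l^2/(1+(V_l-\lambda)^2)$ has $L^2$ norm at most $C\sqrt K$. Hence $\mathbb EZ(0)\le C\sqrt K$, and Burkholder's inequality gives

$$\mathbb E|\mathcal M(\lambda)-\mathcal M(\lambda')|^4\le CK|\lambda-\lambda'|^2 .$$

Tightness follows from Kolmogorov's criterion.

To identify the limit, use $\int[\varphi(t)-\varphi(t+f)]^2dt=f/m-2$. Let $\mathsf B$ be the Brownian limit of $V_{\lfloor tN\rfloor}/\sqrt K$. For a test function $F$, the law of large numbers gives

$$\int F(y)\frac{Z(\sqrt Ky)}{\sqrt K}dy=\frac1K\sum_lF\Big(\frac{V_l}{\sqrt K}\Big)\Big(\frac{f_l}{m_l}-2\Big)+o(1)\ \Rightarrow\ \kappa\int_0^1F(\mathsf B_t)\,dt,$$

where the sum runs over surviving bonds. So the rescaled $Z$ converges locally uniformly, jointly with the walk, to $\kappa$ times the occupation density of $\mathsf B$. Half filling makes $\lambda/\sqrt K$ converge to the median. The conditional central limit theorem now gives (4). ∎

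*Discussion.* Uniform pairwise dissipation turns a bounded random potential into a random force. At strong disorder, the resulting signature survives the thermodynamic limit for every interaction and dephasing rate. Since segregation also occurs at $U=0$ and under strong dephasing, it does not by itself certify coherent MBL.

For the couplings of Ref. [3], the bound $\int f^2d\Delta\ge32\pi J^2/\Omega$ gives $\xi\lesssim h/14$. Chains of 8 to 32 sites at $h=20$ would then span several Sinai lengths or more. This suggests that the reported exponent $0.8$ reflects the value $3/4$, although those parameters lie outside Theorem 2.

We have not proved the imbalance law at fixed $U\ne0$ or for $N\gtrsim h\ln^2h$, nor that $w_*=0$ for all $U$. The ergodic side, operator entanglement and level statistics are not treated here.

---

[1] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006); A. Pal and D. A. Huse, Phys. Rev. B **82**, 174411 (2010).

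[2] E. Levi *et al.*, Phys. Rev. Lett. **116**, 237203 (2016); M. H. Fischer, M. Maksymenko, and E. Altman, *ibid.* **116**, 160401 (2016); M. V. Medvedyeva, T. Prosen, and M. Žnidarič, Phys. Rev. B **93**, 094205 (2016). For the reduction of dephased chains to classical exclusion, see also arXiv:1701.05090.

[3] I. Vakulchyk, I. Yusipov, M. Ivanchenko, S. Flach, and S. Denisov, arXiv:1709.08882.

[4] S. Diehl *et al.*, Nature Phys. **4**, 878 (2008).

[5] X. Xu, C. Guo, and D. Poletti, arXiv:1709.08934; X. Xu and D. Poletti, arXiv:2103.16803; Y. Hu, C. Yang, and Y. Wang, arXiv:2407.13655.

[6] Z. Lenarčič *et al.*, arXiv:1806.04772 and arXiv:1910.01548.

[7] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[8] G. Tripathy and M. Barma, arXiv:cond-mat/9711302; J. Krug, arXiv:cond-mat/9912411; R. Juhász, L. Santen, and F. Iglói, arXiv:cond-mat/0607366.

[9] B. Avnit and D. Cohen, arXiv:2308.08419; S. Longhi, arXiv:2602.14698; S. Y. Li, M. H. Yu, and X. Z. Zhang, arXiv:2611.00832.

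[10] Y. Z. Miao *et al.*, arXiv:2606.22065.

[11] Y. Ben Dor *et al.*, arXiv:1908.00568.

[12] T. M. Liggett, Ann. Probab. **4**, 339 (1976); *Interacting Particle Systems* (Springer, 1985), Chap. VIII.

[13] I. Gelfand, D. Raikov, and G. Shilov, *Commutative Normed Rings* (Chelsea, 1964). If a sequence is summable with weight $(1+|l|)^{1/2}$ and its Fourier series has no zero, its convolution inverse is summable with the same weight.

[14] S. Angenent, J. Reine Angew. Math. **390**, 79 (1988).

[15] R. Arratia, L. Goldstein, and L. Gordon, Ann. Probab. **17**, 9 (1989), Theorem 2. For locally dependent indicators, the total-variation distance to independent Poisson variables is at most $C(b_1+b_2)$. Here $b_1$ sums products of probabilities over dependency neighborhoods, and $b_2$ sums joint probabilities of distinct neighbors. We index the indicators by a bond and a bin for its force, and then refine the bins.
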